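\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}
\numberwithin{equation}{section}

\begin{document}

\title[Groundstates under an arbitrary constant magnetic field]{Uniqueness of groundstates of nonlinear Schr\"odinger equations under an arbitrary constant magnetic field in high dimensions}
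\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $p_0>2$ with the following property. In every dimension $N\ge2$, for every subcritical $p\in(2,p_0)$ and for every constant magnetic field, the groundstate of
\[
-(\nabla+iA)^2u+u=|u|^{p-2}u\qquad\text{in }\R^N
\]
is unique modulo magnetic translations and phases, symmetric and non-degenerate. Nothing is assumed on the strength, the rank or the anisotropy of the field. In all sufficiently high dimensions this covers the whole subcritical range of exponents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the \emph{magnetic nonlinear Schr\"odinger equation}
\begin{equation}\label{eq:NLS}
-\Delta_Au+u=|u|^{p-2}u\qquad\text{in }\R^N,
\end{equation}
where $N\ge2$, $\Delta_A=(\nabla+iA)^2$ and the exponent $p>2$ is \emph{subcritical}, that is, $N(p-2)<2p$. The magnetic field $B=dA$ is constant, and we use the gauge $A(x)[v]=\frac12B[x,v]$. Let $D_Au=Du+iAu$, and let $H^1_A$ be the space of complex functions $u\in L^2$ with $D_Au\in L^2$. Solutions are critical points on $H^1_A$ of
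\[
\mathcal I_A(u)=\frac12\int_{\R^N}\bigl(|D_Au|^2+|u|^2\bigr)-\frac1p\int_{\R^N}|u|^p .
\]
A \emph{groundstate} is a nontrivial solution with the least possible energy $\mathcal E(B)$. Groundstates exist by the work of Esteban and Lions \cite{EL}. The problem is invariant under multiplication by a phase and under the \emph{magnetic translations} $\tau^A_au(x)=e^{-iA(a)[x]}u(x-a)$.

Bonheure, Nys and Van Schaftingen \cite[Theorems 1 and 2]{BNVS} proved that the groundstate is unique modulo these invariances, and symmetric, when $|B|$ lies below a threshold depending on $N$ and $p$. They perturb the case $B=0$ \cite{Kwong}, and they leave the case of large fields open. We remove the condition on the field in a range of exponents that does not depend on the dimension.

\begin{theorem}[Uniqueness of groundstates for every constant field]\label{thm:unique}
There exists an absolute constant $p_0>2$ such that, for every $N\ge2$, every subcritical $p\in(2,p_0)$ and every $B\in\bigwedge^2\R^N$, any two groundstates $u,v$ of \eqref{eq:NLS} satisfy $u=e^{i\theta}\tau^A_av$ for some $a\in\R^N$ and $\theta\in\R$. Moreover, there is $\delta=\delta(N,p,B)>0$ such that every nontrivial solution with $\mathcal I_A(u)\le\mathcal E(B)+\delta$ is a groundstate.
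\end{theorem}

If $N\ge N_0:=2p_0/(p_0-2)$, every subcritical exponent is smaller than $p_0$. Hence, \emph{in every dimension $N\ge N_0$, Theorem~\ref{thm:unique} and the two theorems below hold for all $p\in(2,\frac{2N}{N-2})$ and all constant magnetic fields.}

\begin{theorem}[Symmetry and monotonicity]\label{thm:sym}
Let $N$, $p$ and $B$ be as in Theorem~\ref{thm:unique}, and let $P_0,\dotsc,P_k$ be the orthogonal projections on the eigenspaces of the quadratic form $|A|^2$. After a magnetic translation and a change of phase, every groundstate of \eqref{eq:NLS} is a positive function of $|P_0x|,\dotsc,|P_kx|$, nonincreasing in each of these variables.
\end{theorem}

We write $(\zeta|\zeta')=\re(\bar\zeta\zeta')$ and $\hat\zeta=\zeta/|\zeta|$, with $\hat0=1$.

\begin{theorem}[Non-degeneracy]\label{thm:nondeg}
Let $N$, $p$ and $B$ be as in Theorem~\ref{thm:unique} and let $u$ be a groundstate. If $w\in H^1_A$ solves
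\[
-\Delta_Aw+w=|u|^{p-2}\bigl(w+(p-2)(\hat u|w)\hat u\bigr),
\]
then $w=(Du-iAu)[a]+i\theta u$ for some $a\in\R^N$ and $\theta\in\R$.
\end{theorem}

One expects these statements to hold for all subcritical exponents in all dimensions. We do not prove this. Our method says nothing about $p\ge p_0$, a case which occurs in the finitely many dimensions $N<N_0$, and it gives no numerical value for $p_0$.

Numerical evidence for symmetry in the plane was given in \cite{DELL}. Uniqueness has been obtained in limiting r\'egimes for related magnetic models \cite{AGLM,GWY,WZ}, and near the ends of the frequency range for the equation with a partial harmonic confinement \cite{SH,Zhong}. In a fixed dimension and without a field, groundstates become Gaussian as $p\to2$ \cite{WangZhang}. Gaussians are also optimal in the limiting logarithmic problems with a constant field \cite{LT,DELL} or a harmonic confinement \cite{LMZ}. The work closest in spirit to ours is \cite{Heis}, where Gaussian approximations yield uniqueness and non-degeneracy of groundstates on Heisenberg groups of high dimension. We rely on none of these results.

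There are two difficulties. First, a field of rank at least four acts in several planes with unrelated strengths, whereas the magnetic rearrangement of Erd\H os \cite{Erdos} deals with one plane. Second, when $p-2$ is of order $1/N$, groundstates are \emph{not} close to Gaussians.

We overcome the first difficulty by treating one plane at a time. An iteration in the manner of Moser and Gross \cite{Gross} shows that $|u|^{p-2}$ is almost constant on most of the mass of $u$, uniformly in $N$ and $B$. The second variation then forces $u$ to be almost Gaussian in each single plane. This leaves no room for an infinitesimal rotation in the kernel of the linearized operator. For the second difficulty, we identify the non-Gaussian part of $\log u$. It is asymptotically a quartic polynomial whose coefficients solve a matrix Riccati equation. A single linear estimate, which is uniform up to the critical exponent, controls both the error in this approximation and the difference of two groundstates.

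In \S\ref{sec:prel} we prove the dimension-free estimates. Theorem~\ref{thm:sym} is proved in \S\ref{sec:sym}. The profile of groundstates is described in \S\ref{sec:profile}, and Theorems~\ref{thm:unique} and~\ref{thm:nondeg} are proved in \S\ref{sec:unique}.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions and normalization}

Put $\eps=p-2$. If one of the theorems failed for every $p_0$, there would be a sequence of counterexamples with $\eps\to0$, along which $N$ and $B$ vary freely. We work along such a sequence and omit its index. The constants $C,c>0$ and the symbols $O$ and $o$ are uniform in $N$, in $B$ and in all coordinate indices. An estimate involving a fixed parameter, such as a Lebesgue exponent $q<\infty$, may depend on it, and is asserted for small $\eps$.

After a rotation,
\[
A=\sum_{l=1}^{\nu}\beta_l\,(x_{2l-1}\dif x_{2l}-x_{2l}\dif x_{2l-1}),\qquad |A|^2=\sum_{j=1}^N\omega_j^2x_j^2,
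\]
where $\omega_{2l-1}=\omega_{2l}=\beta_l>0$, and $\omega_j=0$ for $j>2\nu$. We call the planes $(x_{2l-1},x_{2l})$ \emph{magnetic planes}. We consider groundstates of
\begin{equation}\label{eq:lambda}
-\Delta_Au+\lambda u=Vu,\qquad V=|u|^\eps,\quad\lambda>0 .
\end{equation}
The scaling $s^{1/\eps}u(\sqrt s\,x)$ multiplies $\lambda$, $A$ and the values of $V$ by $s$. We multiply the Lebesgue measure by a constant, in all integrals and norms, so that $\dif\mu=|u|^p\dif x$ is a probability measure. After a scaling and a magnetic translation, $u$ is \emph{normalized}, by which we mean
\[
\int\log V\dif\mu=O(\eps),\qquad\int x\dif\mu=0 .
\]
We set $M=\int|u|^2$. By Kato's inequality and elliptic estimates, $u$ is of class $C^3$ and decays exponentially together with these derivatives. Such qualitative facts are only used to justify computations.

Let $\cH[w]=\int|D_Aw|^2+\lambda|w|^2$. Groundstates minimize $\cH[w]/\|w\|_p^2$ \cite[Lemma 2.6]{BNVS}, and $\cH[u]=1$. Thus
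\begin{equation}\label{eq:sharp}
\|w\|_p^2\le\cH[w]\qquad\text{for all }w\in H^1_A .
\end{equation}
Expanding this inequality to second order at $u$ gives
\begin{equation}\label{eq:hess}
\cH[w]\ge\int V|w|^2+\eps\int V(\hat u|w)^2-\eps\Bigl(\int V(u|w)\Bigr)^2 .
\end{equation}
Testing \eqref{eq:lambda} with $|f|^2u$ gives
\begin{equation}\label{eq:gsr}
\cH[fu]-\int V|fu|^2=\int|u|^2|Df|^2+2\im(\bar uD_Au)\cdot\im(\bar fDf).
\end{equation}
For real $f$ we obtain the Poincar\'e inequality
\begin{equation}\label{eq:poinc}
\eps\Var_\mu f\le\int|u|^2|Df|^2 .
\end{equation}

\subsection{Dimension-free estimates}

\begin{lemma}[Power inequality]\label{lem:moser}
Let $k>-1$, and let $w\in H^1_A$ be bounded if $k>0$. If $|{-\Delta_Aw}+\lambda w|\le aV|w|$, then
\[
\bigl\||w|^{1+k/2}\bigr\|_p^2\le a\,c_k\int V|w|^{2+k},\qquad c_k=1+\frac{k^2}{4(k+1)} .
\]
\end{lemma}

\begin{proof}
Let $m=\max(|w|,\eta)$ with $\eta>0$. Splitting $D_Aw$ into its components along $\hat w$ and $i\hat w$, we get $|D_A(m^{k/2}w)|^2\le c_k(D_Aw|D_A(m^kw))$. Test the equation with $m^kw$, apply \eqref{eq:sharp} to $m^{k/2}w$, and let $\eta\to0$.
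\end{proof}

\begin{lemma}[Concentration of the potential]\label{lem:conc}
If $u$ is normalized, then $V\le C$, $M=1+O(\eps)$ and $\sum_j\omega_j\le C$. For every $q<\infty$,
\begin{gather}
\|V-1\|_{L^q(\mu)}+\|\log V\|_{L^q(\mu)}\le C\sqrt\eps,\qquad\|1/V\|_{L^q(\mu)}\le C,\label{eq:Vq}\\
\int_{\{|V-1|>\eps^{1/4}\}}|x_j|^q|u|^2=o(1).\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
Let $\Psi(k)=\log\int|u|^k\dif\mu-k\int\log|u|\dif\mu$. Lemma~\ref{lem:moser} with $w=u$ reads
\[
\frac{\Psi(pk/2)}{|pk/2|}\le\frac{\Psi(k)}{|k|}+\frac{\log c_k}{|k|}.
\]
For $k\ge-\frac12$, the last term is at most $C\min(|k|,|k|^{-1/2})$. We sum over the points $(2/p)^ik$, $i\ge1$. Since $\Psi(0)=\Psi'(0)=0$, this gives
\[
\Psi(k)\le C\eps^{-1}|k|\min(|k|,1)\qquad\text{for }k\ge-\tfrac12 .
\]
Letting $k\to\infty$ yields $V\le C$. The choice $k=-\eps$ and Jensen's inequality yield $M=\int V^{-1}\dif\mu=1+O(\eps)$. The bottom of the spectrum of $-\Delta_A$ is $\sum_j\omega_j$, so that $\sum_j\omega_j\le1/M$. The choices $k=\pm\sqrt\eps$ yield $\int\exp(|\log V|/\sqrt\eps)\dif\mu\le C$. This proves \eqref{eq:Vq}, and shows that $\mu(|V-1|>\eps^{1/4})$ is smaller than any power of $\eps$.

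By H\"older's inequality, \eqref{eq:tail} will follow from $\|x_j\|_{L^q(\mu)}\le C\eps^{-1/2}$. By \eqref{eq:poinc} and \eqref{eq:Vq}, for even $q$,
\[
\int x_j^q\dif\mu\le\Bigl(\int x_j^{q/2}\dif\mu\Bigr)^2+\frac C\eps\Bigl(\int x_j^q\dif\mu\Bigr)^{1-2/q}.
\]
Since $\int x_j\dif\mu=0$, the bound follows by induction over $q=2,4,8,\dotsc$
\end{proof}

\begin{lemma}[Equi-integrability]\label{lem:equi}
Let $w\in H^1_A$ satisfy $\|w\|_2\le C$ and $|{-\Delta_Aw}+\lambda w|\le(1+\eps)V|w|$. If $\mu(E)=o(1)$, then $\int_E|w|^2=o(1)$.
\end{lemma}

\begin{proof}
We may assume that $\|w\|_2=1$. Fix $R>0$ and let $\Theta=1-\eps R\mathbf 1_E$. By Lemma~\ref{lem:moser} with $k=-2\eps/p$ and H\"older's inequality,
\[
1\le(1+C\eps)\int V|w|^{4/p}\le(1+C\eps)\Bigl(\int\Theta|w|^2\Bigr)^{2/p}\Bigl(\int\Theta^{-2/\eps}\dif\mu\Bigr)^{\eps/p}.
\]
Taking logarithms, we get $2R\int_E|w|^2\le C+e^{4R}\mu(E)$, with $C$ independent of $R$. As $R$ is arbitrary, the lemma follows.
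\end{proof}

\subsection{Adapted coordinates}

Define $\sigma_j>0$ by $\sigma_j-\omega_j^2/\sigma_j=\eps/2$, and set
\[
y_j=\sqrt{\sigma_j}\,x_j,\qquad b_j=\frac{\omega_j}{\sigma_j}\in[0,1),\qquad\kappa_j=\frac{\sigma_j}\eps=\frac1{2(1-b_j^2)} .
\]
We have $\sigma_j\le\omega_j+\eps/2\le C$, so that \eqref{eq:tail} also holds with $y_j$ in place of $x_j$. By subcriticality and Lemma~\ref{lem:conc},
\begin{equation}\label{eq:kappa}
\kappa_j\ge\tfrac12,\qquad N\eps<2p,\qquad\sum_j\kappa_j\le C/\eps .
\end{equation}

\section{Symmetry of groundstates}\label{sec:sym}

Let $u$ be normalized, and fix a magnetic plane, say the first. We write $z=(y_1,y_2)$, $z^\perp=(-y_2,y_1)$, $b=b_1$ and $\kappa=\kappa_1$, and we denote the other variables by $x'$. Our measure is $\dif z\dif x'$, where $\dif z$ is the usual Lebesgue measure and the normalizing constant is put in $\dif x'$. If $N=2$, then $\dif x'$ is a point mass.

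On $L^2(\R^2)$ let $\cO=-\Delta+|z|^2-2$ and $\Lambda=iz^\perp\cdot\nabla$. Square brackets denote the associated quadratic forms. These operators have a common orthonormal basis $(e_{jk})_{j,k\ge0}$ with
\[
\cO e_{jk}=2(j+k)e_{jk},\qquad\Lambda e_{jk}=(j-k)e_{jk},\qquad\bar e_{jk}=e_{kj}.
\]
In particular $2\Lambda\le\cO$. We put $g=g_0=e_{00}=\pi^{-1/2}e^{-|z|^2/2}$ and $g_k=\sqrt2\,z_kg$ for $k=1,2$, and we complete these to an orthonormal basis $(g_\alpha)_{\alpha\ge0}$. For a function $v$ on $\R^N$ we let $v_\alpha(x')=\int\bar g_\alpha v(\cdot,x')\dif z$. We write $\varphi=u_0$.

\subsection{Gaussian behaviour in one plane}

\begin{proposition}[Approximate factorization]\label{prop:gauss}
One has $\int(1+|z|^2)|u-g\varphi|^2=o(1)$.
\end{proposition}

\begin{proof}
It is enough to show that $\cO[u]=o(1)$. Let $X=\int|z|^2|u|^2$ and $X_V=\int|z|^2\dif\mu$. The energy of $su(sz,x')$ is stationary at $s=1$, so that $\int|\nabla_zu|^2=b^2X+\frac2p(1-b^2)$. Hence
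\begin{equation}\label{eq:O}
\cO[u]=(1+b^2)(X-M)+(1-b^2)\bigl(\tfrac2p-M\bigr).
\end{equation}
We apply \eqref{eq:hess} and \eqref{eq:gsr} with $f=z_1-ibz_2$ and with $f=z_2+ibz_1$. In both cases $\im(\bar f\nabla_zf)=-bz^\perp$ and $\int\re f\dif\mu=0$. The sum of the two inequalities is
\[
\kappa\bigl(2(1+b^2)M-4b^2X+4b\Lambda[u]\bigr)\ge X_V,
\]
that is, $(1+b^2)(X-M)\le2b\Lambda[u]+(1-b^2)(X-X_V)$. With \eqref{eq:O} and $2\Lambda\le\cO$, this gives
\[
(1-b)\,\cO[u]\le(1-b^2)(X-X_V+C\eps).
\]
We divide by $1-b$. By \eqref{eq:tail}, $X-X_V\le\eps^{1/4}X+o(1)$, and by \eqref{eq:O}, $X\le\cO[u]+C$. Thus $\cO[u]=o(1)$.
\end{proof}

\subsection{A spectral inequality in the plane}

For $\xi:\R^2\to\mathbb C$ define
\begin{align*}
T_b[\xi]&=\kappa\int\bigl(|\nabla\xi+ibz^\perp\xi|^2-2b|\xi|^2\bigr)-\Bigl(\frac1{1+b}+\frac{\log\pi}2\Bigr)\|\xi\|_2^2,\\
\cB[\xi]&=\|\re\xi\|_2^2+\frac14\|\xi\|_2^2-\frac12\sum_{k=1}^2\Bigl(\re\int g_k\xi\Bigr)^2-2\Bigl|\int g\xi\Bigr|^2 .
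\end{align*}
The first integral is nonnegative and $\kappa\ge\frac12$. By the diamagnetic inequality,
\begin{equation}\label{eq:Tlow}
T_b[\xi]\ge\tfrac12\bigl\|\nabla|\xi|\bigr\|_2^2-C\|\xi\|_2^2 .
\end{equation}
On the form domain of $\cO$ we have $T_b=\cN_b+\log g$, where $\cN_b=\kappa(\cO-2b\Lambda)$. The eigenvalue of $\cN_b$ on $e_{jk}$ is $a_{jk}=\frac j{1+b}+\frac k{1-b}$. Let $\ell_R=\max(\log g,-R)$.

\begin{lemma}[Uniform planar inequality]\label{lem:plane}
For every $\eta>0$ there is $R>0$ such that, for all $b\in[0,1)$ and all $\xi$ in the form domain of $T_b$,
\[
T_b[\xi]-\int\ell_R|\xi|^2\ge\max(\cB[\xi],0)-\eta\|\xi\|_2^2 .
\]
\end{lemma}

\begin{proof}
We first check that $\cN_b\ge\cB$. Both forms split over the levels $j+k=m$, and $\cB\le0$ on the level $0$. Let $m\ge1$. By the Cauchy--Schwarz inequality, $1/a_{jk}\le(j(1+b)+k(1-b))/m^2$, so that $\frac12(1/a_{jk}+1/a_{kj})\le1/m$. Since $\bar e_{jk}=e_{kj}$, this implies $\|\re\xi\|_2^2\le\cN_b[\xi]/m$ on the level $m$. Also $\|\xi\|_2^2\le2\cN_b[\xi]$ there. On the level $1$ we have $\cB[\xi]=\frac12\|\re\xi\|_2^2+\frac14\|\xi\|_2^2$. Thus $\cB\le\cN_b$ on every level.

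Suppose that the lemma fails along a sequence with $R\to\infty$, $b\to b_*$ and $\|\xi\|_2=1$. Then $T_b[\xi]$ and $\int|\ell_R||\xi|^2$ are bounded. The sequence is therefore tight and bounded in $H^1_{\rm loc}$. A subsequence converges in $L^2$ to some $\xi_*$, with $|z|\xi_*\in L^2$.

If $b_*<1$, the lower limit of the left-hand side is at least $\cN_{b_*}[\xi_*]$, by lower semicontinuity. If $b_*=1$, then $\kappa\to\infty$, which forces $(\cO-2\Lambda)\xi_*=0$, that is, $\xi_*=\sum_jt_je_{j0}$. The lower limit is then at least
\[
\int\frac{|z|^2-1}2|\xi_*|^2=\sum_j\frac j2|t_j|^2=\lim_{b\to1}\cN_b[\xi_*].
\]
In both cases it is at least $\max(\cB[\xi_*],0)$. Since $\cB$ is continuous on $L^2$, this is a contradiction.
\end{proof}

\subsection{Nonradial solutions of the linearized equation}

\begin{proposition}[Absence of nonradial modes]\label{prop:kernel}
Let $\eps$ be small and let $w\in H^1_A$ solve
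\begin{equation}\label{eq:lin}
-\Delta_Aw+\lambda w=Vw+\eps V(\hat u|w)\hat u .
\end{equation}
Assume that $w(\cdot,x')$ has zero mean on all circles centered at $z=0$, and that $\int V(z_ku|w)=0$ for $k=1,2$. Then $w=0$.
\end{proposition}

\begin{proof}
Assume that $\|w\|_2=1$ along a subsequence. We have $w_0=0$. Lemma~\ref{lem:equi} applies to $u$ and to $w$, and gives $\|(V-1)w\|_2=o(1)$. By Proposition~\ref{prop:gauss}, the orthogonality assumption then implies
\begin{equation}\label{eq:orth}
\int(\varphi|w_k)\dif x'=o(1),\qquad k=1,2 .
\end{equation}
Let $C_0\ge2$ be a uniform upper bound for $V$, and put
\[
n(x')=\min\bigl(\|u(\cdot,x')\|_{L^2(\R^2)},C_0^{1/\eps}\bigr),\qquad V'=n^\eps\le C_0 .
\]

\begin{claim}\label{cl:good}
There is $\delta=o(1)$ such that the set
\[
G=\bigl\{x':\|u(\cdot,x')-g\varphi(x')\|_2\le\delta|\varphi(x')|\text{ and }\bigl||\varphi(x')|^\eps-1\bigr|\le\delta\bigr\}
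\]
satisfies $\mu(\R^2\times G^c)=o(1)$. Moreover, for $v\in\{u,w\}$,
\begin{equation}\label{eq:inmeasure}
\int\bigl(|V-1|+|V'-1|+|\hat u-\hat\varphi|\bigr)|v|^2=o(1).
\end{equation}
\end{claim}

\begin{proofclaim}
The slices on which the first condition fails carry at most $(1+\delta^{-2})\|u-g\varphi\|_2^2$ of $\int|u|^2$. Consider a slice with $\varphi\neq0$ on which only the second fails. There $|\varphi|/5\le|u|\le|\varphi|$ on at least half of the unit disc. If $\eps=o(\delta)$, then $|V-1|\ge\delta/2$ at these points. Such slices therefore carry at most $C\delta^{-1}\int|V-1||u|^2$. Both bounds are $o(1)$ if $\delta\to0$ slowly enough, and $\dif\mu\le C|u|^2\dif x$.

On $G$ we have $V'=1+o(1)$, and everywhere $|u||\hat u-\hat\varphi|\le2|u-g\varphi|$. The bracket in \eqref{eq:inmeasure} is thus bounded and tends to $0$ in $\mu$-measure. We conclude by Lemma~\ref{lem:equi}.
\end{proofclaim}

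We can write $\cH[v]=\eps\int T_b[v(\cdot,x')]\dif x'+\sum_\alpha K[v_\alpha]$, where $K$ is the magnetic form in the variables $x'$ plus a multiple of the squared $L^2$ norm. Set
\[
\cK[f]=\frac1\eps\Bigl(K[f]-\int V'|f|^2\dif x'\Bigr).
\]
The equations for $v=u$ and $v=w$ give
\begin{equation}\label{eq:split}
\sum_\alpha\cK[v_\alpha]+\int T_b[v]\dif x'=\int\frac{V-V'}\eps|v|^2+J_v,\qquad J_u=0,\quad J_w=\int V(\hat u|w)^2 .
\end{equation}

\begin{claim}\label{cl:K}
For every real function $\chi(x')$ with $|\chi|\le1$ and every $f$ in the form domain of $K$,
\[
\cK[f]\ge\int\chi|f|^2-\frac12\|f\|_2^2\int(e^{2\chi}-1)|\varphi|^2-C\int\bigl(|V'-1|+o(1)\bigr)|f|^2 .
\]
In particular, for $v\in\{u,w\}$, the sum of $\cK[v_\alpha]$ over any set of indices is at least $-o(1)$.
\end{claim}

\begin{proofclaim}
Let $\gamma=\int g^2\log g=T_b[g]<0$. By Jensen's inequality, $\|g\|_p^2\ge1+\eps\gamma$. Applying \eqref{eq:sharp} to $g(z)f(x')$, we get
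\[
K[f]\ge(1+\eps\gamma)\|f\|_p^2-\eps\gamma\|f\|_2^2 .
\]
By H\"older's inequality, $\|f\|_p^2\ge I^{-\eps/p}\int V'e^{\eps\chi}|f|^2$, where $I=\int n^pe^{p\chi}$. Proposition~\ref{prop:gauss} and \eqref{eq:inmeasure} give $I\le1+\int(e^{2\chi}-1)|\varphi|^2+o(1)$. Since $I^{-\eps/p}\ge1-\frac\eps p(I-1)$, the inequality follows by expanding to first order in $\eps$. The last assertion is the case $\chi=0$, combined with \eqref{eq:inmeasure}.
\end{proofclaim}

\begin{claim}\label{cl:pot}
For fixed $R$ and $v\in\{u,w\}$, one has $\eps^{-1}\int(V-V')|v|^2\le\int\ell_R|v|^2+o(1)$.
\end{claim}

\begin{proofclaim}
Let $S=(\eps^{-1}(V-V')-\ell_R)_+$, and let $s(x')$ be the norm of $S(\cdot,x')$ in $L^2(\R^2)+L^\infty(\R^2)$. If $n=0$ or $n=C_0^{1/\eps}$, then $V\le V'$. On the other slices, $\eps^{-1}(V-V')\le C_0|u|/n$. Hence $s\le C$.

The function $t\mapsto(t^\eps-1)/\eps$ is increasing, and its slope is at most $e^R$ for $t\ge e^{-R}$. On $G$ we therefore have
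\[
\eps^{-1}(V-V')\le V'\Bigl(\ell_R+\eps R^2+e^R\bigl||u|/n-g\bigr|\Bigr),
\]
and so $s=o(1)$ uniformly on $G$. By Claim~\ref{cl:good} and Lemma~\ref{lem:equi}, $\int s^2|v|^2=o(1)$. The planar inequality $\|\xi\|_4^2\le C\|\xi\|_2\|\nabla|\xi|\|_2$ and \eqref{eq:Tlow} now give
\[
\int S|v|^2\le o(1)\Bigl(C+\int T_b[v]\dif x'\Bigr)^{1/2}.
\]
By \eqref{eq:split} and Claim~\ref{cl:K}, $\int T_b[v]\dif x'\le C+\int S|v|^2$. Thus $\int T_b[v]\dif x'\le C$, and $\int S|v|^2=o(1)$.
\end{proofclaim}

We combine \eqref{eq:split}, Claim~\ref{cl:pot} and Lemma~\ref{lem:plane}, the latter applied to $\xi=v(\cdot,x')/\hat\varphi(x')$ with an arbitrary $\eta$. For $v=u$ we get $\sum_\alpha\cK[u_\alpha]\le o(1)$, and hence $\cK[\varphi]\le o(1)$ by Claim~\ref{cl:K}. For $v=w$, we have $J_w=\int(\hat\varphi|w)^2+o(1)$ by \eqref{eq:inmeasure}, and we get
\begin{equation}\label{eq:upper}
\sum_\alpha\cK[w_\alpha]+\frac14\le\frac12\sum_{k=1}^2\int(\hat\varphi|w_k)^2+o(1).
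\end{equation}

\begin{claim}\label{cl:gap}
For $k=1,2$, one has $\cK[w_k]\ge\int(\hat\varphi|w_k)^2-o(1)$.
\end{claim}

\begin{proofclaim}
Fix $R>1$ and $0<t<1/R$. Let $\chi=\re(w_k/\varphi)$ on the set where $|w_k|<R|\varphi|$, and $\chi=0$ on its complement $E$. Apply Claim~\ref{cl:K} to $\varphi\pm tw_k$ with the functions $\pm t\chi$, and take the mean of the two inequalities. In view of \eqref{eq:orth} and \eqref{eq:inmeasure},
\[
\cK[\varphi]+t^2\cK[w_k]\ge2t^2\int\chi^2|\varphi|^2-\frac{1+t^2}2\int(\cosh2t\chi-1)|\varphi|^2-o(1).
\]
Thus $\cK[w_k]\ge\int\chi^2|\varphi|^2-C_Rt^2-o(1)$. Since $t$ is arbitrary,
\[
\cK[w_k]\ge\int_{E^c}(\hat\varphi|w_k)^2-o(1).
\]
By a diagonal argument, this remains true when $R\to\infty$ slowly enough. Then $\int_E|\varphi|^2\le R^{-2}=o(1)$, so that $\mu(\R^2\times E)=o(1)$. By Lemma~\ref{lem:equi}, $\int_E|w_k|^2=o(1)$.
\end{proofclaim}

Claims~\ref{cl:K} and~\ref{cl:gap} turn \eqref{eq:upper} into $\frac14\le o(1)$, which is absurd.
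\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Rotations of the $z$-plane preserve $A$. Hence $w=z^\perp\cdot\nabla_zu$ solves \eqref{eq:lin}. Its circular means vanish, and $\int V(z_ku|w)=-\frac1p\int z_k^\perp\dif\mu=0$. By Proposition~\ref{prop:kernel}, $w=0$. So $u$ is radial in every magnetic plane.

On functions with this symmetry, $\cH$ coincides with the form of the \emph{decoupled operator}
\[
H_0=-\Delta+|A|^2+\lambda .
\]
Given any $w$, successive Schwarz symmetrizations of $|w|$ in the magnetic planes produce a function with this symmetry. They preserve $\|w\|_p$ and do not increase $H_0[w]$. Therefore
\begin{equation}\label{eq:sharp0}
\|w\|_p^2\le H_0[w]\quad\text{for all }w,
\end{equation}
with equality for $u$, and $u$ is a groundstate of $H_0u=|u|^\eps u$. By \cite[Proposition 5.3]{BNVS}, which holds for every $A$, such a groundstate is a positive nonincreasing function of $|P_0x|,\dotsc,|P_kx|$, up to a phase and a translation in $\ker A$. The translation is zero because $\int x\dif\mu=0$.
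\end{proof}

\section{Profile of groundstates}\label{sec:profile}

In this section $u=U$ is a positive normalized groundstate, which is even in every coordinate. It is smooth. By the Harnack and Schauder estimates on balls of radius $(1+|x|)^{-1}$, the derivatives of $\log U$ grow at most polynomially.

We use the coordinates $y$ and write $\partial_j=\partial/\partial y_j$. From now on $\av f=\int fU^2$ and $\|f\|_q=\av{|f|^q}^{1/q}$. For a function $f$, the notation $f=O(\delta)$ means that $\|f\|_q\le C_q\delta$ for every $q<\infty$. By Lemma~\ref{lem:conc}, it is equivalent to use $L^q(\mu)$ here, and $V-1=O(\sqrt\eps)$. We set
\begin{gather*}
\Gamma(f,h)=\sum_j\kappa_j\,\partial_jf\,\partial_jh,\qquad\cD[f]=\av{\Gamma(f,f)},\qquad Lf=-U^{-2}\sum_j\kappa_j\partial_j(U^2\partial_jf),\\
L_j=L+2\kappa_j-V,\qquad\rho_j=\partial_j\log U+y_j,\qquad Q_j=y_j^2-\tfrac12 .
\end{gather*}
Inequalities \eqref{eq:sharp0} and \eqref{eq:poinc} become
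\begin{equation}\label{eq:SP}
\|f\|_{L^p(\mu)}^2\le\|f\|_{L^2(\mu)}^2+\eps\cD[f],\qquad\Var_\mu f\le\cD[f].
\end{equation}
In particular,
\begin{equation}\label{eq:odd}
\av{fL_jf}\ge2\kappa_j\|f\|_2^2\qquad\text{if $f$ is odd in $y_j$.}
\end{equation}
We have $\eps ULf=(H_0-V)(Uf)$. Differentiating the equation gives $(L-V)\partial_j\log U=-2\kappa_jb_j^2y_j$. Direct computations then yield
\begin{align}
L_j\rho_j&=-(V-1)y_j,\qquad LQ_j=4\kappa_j(Q_j-y_j\rho_j),\label{eq:rho}\\
L_j(y_jF)&=y_j(L+4\kappa_j-1)F-(V-1)y_jF-2\kappa_j\rho_jF-2\kappa_j\partial_jF,\label{eq:prod}\\
\av{Q_jF}&=\av{\tfrac12y_j\partial_jF+y_j\rho_jF}.\label{eq:ibp}
\end{align}
Stationarity under dilations of $y_j$ gives $\int(\partial_jU)^2=b_j^2\av{y_j^2}+(1-b_j^2)/p$. Together with $H_0[U]=1$, this leads to the Poho\v zaev identities
\begin{equation}\label{eq:poh}
(1+b_j^2)\av{y_j^2}=\av{\rho_j^2}+M-\frac{1-b_j^2}p,\qquad 2\sum_j\omega_jb_j\av{y_j^2}+\lambda M=1-\frac{N\eps}{2p}.
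\end{equation}

\subsection{Moment estimates}

\begin{lemma}[Gain of integrability]\label{lem:gain}
Let $2\le q<\infty$, and let $f$ and its gradient have polynomial growth.
\begin{enumerate}
\item[(i)] If $a\ge0$ and $\frac{4(r-1)}{r^2}\cD[|f|^{r/2}]\le\int|f|^r\dif\mu+a^r$ for $2\le r\le q$, then $\|f\|_{L^q(\mu)}\le C(\|f\|_{L^2(\mu)}+a)$.
\item[(ii)] If $f$ is odd in $y_j$, then $\|f\|_q\le C\|L_jf\|_q/\kappa_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_r=\max(\|f\|_{L^r(\mu)},a)$. By \eqref{eq:SP}, $m_{rp/2}\le(1+C\eps)m_r$. We reach $q$ from $2$ in $O(1/\eps)$ steps, which proves (i).

Let $F=L_jf/\kappa_j$. Testing with $|f|^{r-2}f$ and using Young's inequality, we get
\[
\tfrac{4(r-1)}{r^2}\cD[|f|^{r/2}]+\kappa_j\|f\|_r^r\le\int|f|^r\dif\mu+\kappa_j\|F\|_r^r .
\]
This proves (ii) if $\kappa_j\ge2\sup V$. Otherwise $\kappa_j\le C$. Then (i) and \eqref{eq:odd} give $\|f\|_{L^q(\mu)}\le C\|F\|_q$, and the displayed inequality with $r=q$ concludes the proof.
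\end{proof}

\begin{lemma}[First order estimates]\label{lem:first}
For every $j$, and every $a\in\R^N$ with Euclidean norm $|a|$,
\begin{gather*}
y_j=O(1),\qquad\rho_j=O(\sqrt\eps/\kappa_j),\qquad\av{Q_j}=O(\eps/\kappa_j),\\
\sum_ka_kQ_k=O(|a|),\qquad\Bigl\|V-1+\frac\eps2\sum_kQ_k\Bigr\|_{7/4}\le C\eps .
\end{gather*}
\end{lemma}

\begin{proof}
Let $q$ be even. By \eqref{eq:rho}, Lemma~\ref{lem:gain} and \eqref{eq:tail}, $\|\rho_j\|_q\le o(1)(1+\|y_j\|_q)$. By \eqref{eq:ibp}, $\av{y_j^q}=\frac{q-1}2\av{y_j^{q-2}}+\av{y_j^{q-1}\rho_j}$. Hence $y_j=O(1)$. A second use of Lemma~\ref{lem:gain} bounds $\rho_j$. The first identity in \eqref{eq:poh} reads
\[
(1+b_j^2)\av{Q_j}=\av{\rho_j^2}+(1-b_j^2)\bigl(\tfrac M2-\tfrac1p\bigr),
\]
and this bounds $\av{Q_j}$. For $S=\sum_ka_kQ_k$, \eqref{eq:ibp} gives
\[
\av{S^q}=(q-1)\Bigl\langle S^{q-2}\sum_ka_k^2y_k^2\Bigr\rangle+\Bigl\langle S^{q-1}\sum_ka_ky_k\rho_k\Bigr\rangle .
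\]
The two sums are $O(|a|^2)$ and $O(\sqrt{N\eps}\,|a|)$. By \eqref{eq:kappa}, $S=O(|a|)$.

Finally, $F=\log V+\frac\eps2\sum_kQ_k$ satisfies $\partial_jF=\eps\rho_j$, so that $\cD[F]\le C\eps^2$. Moreover,
\[
\int F\dif\mu=O(\eps)+\frac\eps2\sum_k\av{Q_k}+\frac\eps2\Bigl\langle(V-1)\sum_kQ_k\Bigr\rangle=O(\eps).
\]
By \eqref{eq:SP}, $\|F\|_{L^2(\mu)}\le C\eps$. We conclude by H\"older's inequality and \eqref{eq:Vq}, since $V-1-\log V=O(\eps)$.
\end{proof}

\subsection{A Riccati equation}

Let $\mathsf K$ be the diagonal matrix with entries $\kappa_j$.

\begin{lemma}[Solution of the Riccati equation]\label{lem:ric}
There is a positive semidefinite matrix $\mathsf c=(c_{jk})$, depending only on $\eps$ and $\mathsf K$, such that
\begin{gather}
(4\kappa_j+4\kappa_k-1)c_{jk}-2\sum_ic_{ji}\kappa_ic_{ik}=\frac\eps2,\label{eq:ric}\\
\mathsf T:=4\mathsf K-2\mathsf K^{1/2}\mathsf c\,\mathsf K^{1/2}\ge1-C\eps,\qquad0\le c_{jk}\le\frac{C\eps}{\kappa_j+\kappa_k}.\label{eq:T}
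\end{gather}
Moreover, $c_{jk}=\int_0^\infty\pi_j(t)\gamma_k(t)\dif t$, where $0\le\pi_j\le1$ and $0\le\gamma_k(t)\le C\eps/(\kappa_k^2+t^2)$.
\end{lemma}

\begin{proof}
Let $v=(\sqrt{\kappa_j})_j$ and $\mathsf D=4\mathsf K(4\mathsf K-1)$. By \eqref{eq:kappa}, $v\cdot\mathsf D^{-1}v\le N/4<p/(2\eps)$. Hence $\mathsf D\ge\frac{2\eps}pv\otimes v$, and
\[
\mathsf D-\eps\,v\otimes v\ge-\eps^2|v|^2/p\ge-C\eps .
\]
Define $\mathsf T=\frac12+(\frac14+\mathsf D-\eps\,v\otimes v)^{1/2}\ge1-C\eps$, and define $\mathsf c$ by the formula in \eqref{eq:T}. The relation $\mathsf T^2-\mathsf T=\mathsf D-\eps\,v\otimes v$ is exactly \eqref{eq:ric}.

Let $\alpha_j=4\kappa_j-\frac12$. We use $\mathsf S^{1/2}=\frac2\pi\int_0^\infty\mathsf S(\mathsf S+t^2)^{-1}\dif t$ and the formula for the inverse of a rank-one perturbation. They give
\[
c_{jk}=\frac\eps\pi\int_0^\infty\frac{t^2\dif t}{d(t)(\alpha_j^2+t^2)(\alpha_k^2+t^2)},\qquad d(t)=1-\eps\sum_i\frac{\kappa_i}{\alpha_i^2+t^2}.
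\]
Here $d(t)\ge1-\frac29N\eps\ge\frac1{18}$ if $\eps\le\frac18$. The remaining assertions follow, with $\pi_j(t)=t^2/(\alpha_j^2+t^2)$.
\end{proof}

\subsection{A linear system}

The matrix $\mathsf T-1$ may degenerate near the critical exponent. The condition on $\av{y_jf_j}$ in the next statement compensates for this.

\begin{proposition}[Linear estimate]\label{prop:linear}
For each $j$, let $f_j$ be smooth with derivatives of polynomial growth, odd in $y_j$ and even in the other variables. Assume that
\begin{equation}\label{eq:system}
L_jf_j=4y_j\sum_kc_{jk}\kappa_ky_kf_k+R_j,
\end{equation}
and that
\[
f_j=O(\sqrt\eps/\kappa_j),\qquad\sqrt\eps\sum_j\|R_j\|_{3/2}=o(1),\qquad\sum_j\kappa_j\av{y_jf_j}^2=o(1).
\]
Then $\sum_j\bigl(\kappa_j\|f_j\|_2^2+\cD[f_j]\bigr)=o(1)$.
\end{proposition}

\begin{proof}
We use $N\le C/\eps$ throughout. Write
\[
F_j:=4\sum_kc_{jk}\kappa_ky_kf_k=\int_0^\infty\pi_j(t)G_t\dif t,\qquad G_t=4\sum_k\gamma_k(t)\kappa_ky_kf_k .
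\]
Since $\int_0^\infty\gamma_k\kappa_k\dif t\le C\eps$, we have $\int_0^\infty\|G_t\|_q\dif t\le C\sqrt\eps$. The Markov semigroup $e^{-sL}$ of the Dirichlet form $\cD$ contracts every $L^q$, and $\cD[e^{-sL}G]\le\|G\|_2^2/s$. Define the even functions
\[
X_j=(L+4\kappa_j-1)^{-1}F_j=\int_0^\infty\!\!\int_0^\infty e^{-(4\kappa_j-1)s}\pi_j(t)\,e^{-sL}G_t\dif s\dif t .
\]
The only dependence on $j$ is through a scalar factor bounded by $e^{-s}$. Minkowski's inequality and Lemma~\ref{lem:first} therefore give
\begin{equation}\label{eq:X}
X_j=O(\sqrt\eps/\kappa_j),\qquad\sum_j\kappa_j\|\partial_jX_j\|_2^2\le C\eps,\qquad\sum_ka_kQ_kX_k=O(|a|\sqrt\eps).
\end{equation}
As $X_j$ and $LX_j$ belong to every $L^q$, Caccioppoli's inequality shows that $\cD[y_jX_j]<\infty$.

Let $d_j=f_j-y_jX_j=O(\sqrt\eps/\kappa_j)$. By \eqref{eq:prod}, $L_jd_j=R_j+2\kappa_j\partial_jX_j+O(\eps)$. By \eqref{eq:odd},
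\[
\kappa_j\|d_j\|_2^2\le C\sqrt\eps\bigl(\|R_j\|_{3/2}+\eps\bigr)+\kappa_j\|\partial_jX_j\|_2^2 .
\]
Hence $\sum_j\kappa_j\|d_j\|_2^2=o(1)$. Next,
\[
(L+4\kappa_j-1)X_j-2\sum_kc_{jk}\kappa_kX_k=4\sum_kc_{jk}\kappa_k(Q_kX_k+y_kd_k).
\]
Since $c_{jk}\kappa_k\le C\eps$, the $L^{3/2}$ norm of the right-hand side is at most $C\eps+C\eps\sum_k\|d_k\|_2=o(\sqrt\eps)$. We test with $\kappa_jX_j$ and sum over $j$. With $Y=(\sqrt{\kappa_j}X_j)_j$, we obtain
\[
\sum_j\kappa_j\cD[X_j]+\av{Y\cdot(\mathsf T-1)Y}=o(1).
\]
By \eqref{eq:T} and $\av{|Y|^2}\le C$, it follows that $\sum_j\kappa_j\cD[X_j]=o(1)$.

Let $\bar X_j=\int X_j\dif\mu$. By \eqref{eq:SP} and $V-1=O(\sqrt\eps)$,
\[
\|X_j-\bar X_j\|_2^2\le\cD[X_j]+C\eps^{3/2}/\kappa_j^2 .
\]
Moreover $\av{y_j^2}=\frac12+o(1)$, and
\[
\bar X_j\av{y_j^2}=\av{y_jf_j}-\av{y_jd_j}-\av{y_j^2(X_j-\bar X_j)} .
\]
Thus $\sum_j\kappa_j\|X_j\|_2^2=o(1)$. Since $\kappa_j\|y_jX_j\|_2^2\le C\sqrt\eps\|X_j\|_2$, we get $\sum_j\kappa_j\|f_j\|_2^2=o(1)$. Finally, testing \eqref{eq:system} with $f_j$ gives
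\[
\cD[f_j]\le C\|f_j\|_2^2+C\sqrt\eps\bigl(\|f_j\|_2+\|R_j\|_{3/2}\bigr),
\]
and the sum of the right-hand sides is $o(1)$.
\end{proof}

\subsection{The quartic correction}

Define $Z_j=\sum_kc_{jk}Q_k$ and $r_j=\rho_j-y_jZ_j$, so that
\begin{equation}\label{eq:yrho}
y_j\rho_j=\tfrac12Z_j+Q_jZ_j+y_jr_j .
\end{equation}
By Lemmas~\ref{lem:first} and~\ref{lem:ric}, $Z_j$ and $r_j$ are $O(\sqrt\eps/\kappa_j)$, and $\partial_jZ_j=O(\eps/\kappa_j)$.

\begin{proposition}[Second order approximation]\label{prop:second}
One has $\sum_j\bigl(\kappa_j\|r_j\|_2^2+\cD[r_j]\bigr)=o(1)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:first} and~\ref{lem:ric},
\[
\sum_kc_{jk}\kappa_kQ_kZ_k=\int_0^\infty\Bigl(\sum_kc_{jk}\kappa_k\pi_k(t)Q_k\Bigr)\Bigl(\sum_i\gamma_i(t)Q_i\Bigr)\dif t=O(\eps).
\]
By \eqref{eq:rho}, \eqref{eq:yrho} and \eqref{eq:ric}, it follows that
\[
(L+4\kappa_j-1)Z_j=\frac\eps2\sum_kQ_k-4\sum_kc_{jk}\kappa_ky_kr_k+O(\eps).
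\]
By \eqref{eq:rho} and \eqref{eq:prod}, the functions $r_j$ then solve \eqref{eq:system} with
\[
R_j=-y_j\Bigl(V-1+\frac\eps2\sum_kQ_k\Bigr)+O(\eps),
\]
so that $\|R_j\|_{3/2}\le C\eps$. By \eqref{eq:yrho} and \eqref{eq:ibp},
\[
\av{y_jr_j}=\av{Q_j}-\frac12\sum_kc_{jk}\av{Q_k}-\av{\tfrac12y_j\partial_jZ_j+y_j\rho_jZ_j}=O(\eps/\kappa_j).
\]
Proposition~\ref{prop:linear} applies.
\end{proof}

\section{Uniqueness and non-degeneracy}\label{sec:unique}

\subsection{Comparison of two groundstates}

\begin{proposition}[Uniqueness of the symmetric groundstate]\label{prop:unique}
If $\eps$ is small, then \eqref{eq:lambda} has only one groundstate that is positive and even in every coordinate.
\end{proposition}

\begin{proof}
\setcounter{claim}{0}
Let $U\ne\tilde U$ be two such groundstates, with $U$ normalized. A tilde marks the objects attached to $\tilde U$. The energies are equal, so that $\int\tilde U^p=\int U^p=1$. Put $h=\log(\tilde U/U)$ and $\delta=\|e^h-1\|_2>0$.

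The function $h$ is bounded, though we do not claim uniformly. Indeed, as in \cite[Proposition 6.1]{BNVS}, outside a large ball,
\begin{equation}\label{eq:barrier}
H_0U^{p-1}\le\bigl((p-1)V-\eps\lambda\bigr)U^{p-1}\le-\tfrac{\eps\lambda}2U^{p-1}.
\end{equation}
There $U+\frac2{\eps\lambda}U^{p-1}$ is a subsolution of $H_0$, while $\tilde U$ is a supersolution. By the maximum principle $U/\tilde U$ is bounded, and likewise $\tilde U/U$.

\begin{claim}
The groundstate $\tilde U$ is normalized.
\end{claim}

\begin{proofclaim}
Let $P(s)$ be the value of $\lambda+\sum_j\omega_jb_j$ for the parameters $(s\lambda,sA)$. Since $b_j$ increases with $\omega_j$, the function $P(s)/s$ is nondecreasing. If the parameters $(s\lambda,sA)$ admit a normalized groundstate, then \eqref{eq:poh} and Lemma~\ref{lem:first} give
\[
P(s)=\Bigl(1-\frac{N\eps}{2p}\Bigr)(1+O(\eps)).
\]
This applies to $s=1$ and to $s=\exp(-\int\log\tilde V\dif\tilde\mu)$. The latter number is therefore $1+O(\eps)$.
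\end{proofclaim}

The results of \S\ref{sec:profile} thus apply to both groundstates, with the same $y_j$, $\kappa_j$ and $Z_j$.

\begin{claim}\label{cl:exp}
One has $e^{|h|}=O(1)$ with respect to both groundstates. In particular, the symbol $O$ has the same meaning for both.
\end{claim}

\begin{proofclaim}
Let $W=\frac14\sum_{j,k}c_{jk}Q_jQ_k\ge0$. Diagonalizing $\mathsf c$ and using Lemma~\ref{lem:first}, we get $\av W\le C\operatorname{tr}\mathsf c\le C$. Hence $\int(Ue^{-W})^2\ge c$ by Jensen's inequality. Since $\partial_jW=y_jZ_j$, Proposition~\ref{prop:second} gives
\[
\sum_j\int\bigl|(\partial_j+y_j)(Ue^{-W})\bigr|^2=\sum_j\av{e^{-2W}r_j^2}=o(1).
\]
The harmonic oscillator has spectral gap $2$ in every dimension. So $Ue^{-W}$ lies at distance $o(1)$ in $L^2(\dif x)$ from a positive multiple of $e^{-|y|^2/2}$. The same holds for $\tilde U$. It follows that $\int U\tilde U\ge\int U\tilde Ue^{-2W}\ge c$.

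Since $\int_{\{h>a\}}U\tilde U\le Ce^{-a}$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:conc} provide a fixed $a$ with $\tilde\mu(h\le a)\ge c$. We now test the equation $\tilde Le^{-h}=\eps^{-1}(V-\tilde V)e^{-h}$ with $e^{(k+1)h}$, where $k\ge0$. This gives
\begin{equation}\label{eq:herbst}
(k+1)\int e^{kh}\Gamma(h,h)\tilde U^2=\int e^{kh}\frac{1-e^{-\eps h}}\eps\dif\tilde\mu\le\int he^{kh}\dif\tilde\mu .
\end{equation}
Let $m=\int h\dif\tilde\mu$. For $k=0$, \eqref{eq:herbst} and \eqref{eq:SP} give $c(m-a)_+^2\le\Var_{\tilde\mu}h\le m$. Thus $0\le m\le C$.

We finish with Herbst's argument. By Jensen's inequality, \eqref{eq:SP} implies $\Ent_{\tilde\mu}(f^2)\le p\,\tilde\cD[f]$, where $\Ent_{\tilde\mu}F=\int F\log(F/\int F\dif\tilde\mu)\dif\tilde\mu$. Take $f=e^{kh/2}$ and $\Phi(k)=\log\int e^{kh}\dif\tilde\mu$. By \eqref{eq:herbst} and $p\le4$, we have $k\Phi'-\Phi\le\frac{k^2}{k+1}\Phi'$, that is, $(\Phi/k)'\le\Phi/k$. Hence $\Phi(k)\le mke^k$. Exchanging $U$ and $\tilde U$ bounds $\int e^{-kh}\dif\mu$. Since $\dif\tilde\mu=e^{ph}\dif\mu$, the claim follows.
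\end{proofclaim}

\begin{claim}\label{cl:size}
One has $h=O(\delta)$. The functions $\partial_jh$ and $\zeta_j:=e^h\tilde\rho_j-\rho_j$ are $O(\sqrt\eps\,\delta/\kappa_j)$.
\end{claim}

\begin{proofclaim}
On $\{h<0\}$, the function $f=(1-e^h)_+$ satisfies $Lf=Ve^h(1-e^{\eps h})/\eps\le Vf$. By Lemma~\ref{lem:gain}\,(i), $f=O(\delta)$. Symmetrically, $(1-e^{-h})_+=O(\delta)$. By Claim~\ref{cl:exp}, $h=O(\delta)$ and $\tilde V-V=O(\eps\delta)$.

We have $L_j(e^hF)=e^h\tilde L_jF+\frac{p-1}\eps(\tilde V-V)e^hF$. With \eqref{eq:rho}, this gives
\[
L_j\zeta_j=\frac{p-1}\eps(\tilde V-V)e^h\tilde\rho_j-y_j\bigl(e^h(\tilde V-1)-(V-1)\bigr)=O(\sqrt\eps\,\delta).
\]
Lemma~\ref{lem:gain}\,(ii) bounds $\zeta_j$, and $\partial_jh=\zeta_j-(e^h-1)\tilde\rho_j$.
\end{proofclaim}

\begin{claim}\label{cl:mean}
One has $\sum_j\kappa_j\av{y_j\partial_jh}^2=o(\delta^2)$.
\end{claim}

\begin{proofclaim}
Let $E=e^{2h}-1=O(\delta)$. Subtracting the identities \eqref{eq:poh} for the two groundstates, we get
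\begin{equation}\label{eq:dpoh}
(1+b_j^2)\av{Ey_j^2}=\av E+O(\eps\delta/\kappa_j^2),\qquad2\sum_j\omega_jb_j\av{Ey_j^2}+\lambda\av E=0 .
\end{equation}
The error term here is $\av{\zeta_j(e^h\tilde\rho_j+\rho_j)}$. With $t_j=2\omega_jb_j/(1+b_j^2)\ge0$, it follows that
\[
\Bigl(\lambda+\sum_jt_j\Bigr)|\av E|\le C\eps\delta\sum_jt_j .
\]
Hence $\av E=O(\eps\delta)$, and then $\av{EQ_j}=O(\eps\delta/\kappa_j)$.

By \eqref{eq:ibp} with $F=1$ for both groundstates, and by \eqref{eq:yrho},
\begin{equation}\label{eq:mean}
\av{y_j\partial_jh}=\av{EQ_j}-\av{Ey_j\tilde\rho_j}=\av{EQ_j}-\tfrac12\av{EZ_j}-\av{EQ_jZ_j}-\av{Ey_j\tilde r_j}.
\end{equation}
We have $\av{EZ_j}=\sum_kc_{jk}\av{EQ_k}=O(\eps\delta/\kappa_j)$. The same bound holds for $\av{EQ_jZ_j}$, by \eqref{eq:ibp} with $F=EZ_j$. By Claim~\ref{cl:exp}, $\av{Ey_j\tilde r_j}^2\le C\delta^2\int\tilde r_j^2\tilde U^2$. The claim now follows from Proposition~\ref{prop:second}.
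\end{proofclaim}

\noindent\textbf{Conclusion.} We have $\tilde L=L-2\Gamma(h,\cdot)$ and $\partial_jh=\tilde\rho_j-\rho_j$. Subtracting the equations \eqref{eq:rho} gives
\begin{equation}\label{eq:dh}
L_j\partial_jh=2\Gamma(h,\tilde\rho_j)+(\tilde V-V)(\tilde\rho_j-y_j).
\end{equation}
We insert $\tilde\rho_j=y_jZ_j+\tilde r_j$. The functions $f_j=\partial_jh/\delta$ then solve \eqref{eq:system} with
\[
R_j=\frac2\delta\Gamma(h,\tilde r_j)+2\kappa_jf_jZ_j+\frac{\tilde V-V}\delta(\tilde\rho_j-y_j).
\]
By Claim~\ref{cl:size}, $\Gamma(h,h)=O(\delta^2)$ and the last two terms are $O(\eps)$. By H\"older's inequality and Claim~\ref{cl:exp}, $\|R_j\|_{3/2}\le C\tilde\cD[\tilde r_j]^{1/2}+C\eps$. Hence $\sqrt\eps\sum_j\|R_j\|_{3/2}=o(1)$, by Proposition~\ref{prop:second} and \eqref{eq:kappa}. In view of Claims~\ref{cl:size} and~\ref{cl:mean}, Proposition~\ref{prop:linear} gives $\cD[h]=o(\delta^2)$.

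Let $\bar h=\int h\dif\mu$. By \eqref{eq:SP} and interpolation, $\|h-\bar h\|_q=o(\delta)$ for every $q$. Since $\int e^{ph}\dif\mu=1$, Claim~\ref{cl:exp} gives $e^{p\bar h}=1+o(\delta)$. As $\delta\le C$, this means that $\bar h=o(\delta)$. Therefore $\delta=\|e^h-1\|_2=o(\delta)$, a contradiction.
\end{proof}

\subsection{Non-degeneracy}

\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
We may assume that $u=U$ is positive, symmetric and normalized. The functions $iU$ and $(DU-iAU)[a]$ come from phases and magnetic translations, so they solve \eqref{eq:lin}. Let $w\in H^1_A$ be any solution of \eqref{eq:lin}.

The average of $w$ over the rotations of a magnetic plane is again a solution. For $a$ in this plane, $(DU-iAU)[a]$ has zero circular means, and $\int V(z_kU|\partial_{z_l}U)=-\delta_{kl}/p$. By Proposition~\ref{prop:kernel}, the difference between $w$ and its average is therefore of the form $(DU-iAU)[a]$. Treating the planes in turn, we may assume that $w$ is radial in all of them.

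Equation \eqref{eq:lin} then decouples. The imaginary part of $w$ lies in the kernel of $H_0-V$, which is spanned by the positive function $U$. The real part $\psi$ solves $H_0\psi=(p-1)V\psi$. For $j>2\nu$, the function $-\partial_jU$ is a positive solution of this equation on $\{y_j>0\}$ that vanishes on the boundary. So the part of $\psi$ that is odd in $y_j$ is a multiple of $\partial_jU$. It remains to exclude a solution $\psi\ne0$ that is even in every coordinate.

We follow the proof of Proposition~\ref{prop:unique}, with $h=\psi/U$, $\delta=\|h\|_2$, $E=2h$, and with $\rho_j,r_j$ in place of $\tilde\rho_j,\tilde r_j$. By \eqref{eq:barrier}, $U-\frac2\lambda U^{p-1}$ is a positive supersolution of $H_0-(p-1)V$ near infinity, so that $h$ is bounded. Since $Lh=Vh$, Lemma~\ref{lem:gain}\,(i) gives $h=O(\delta)$. The function $\zeta_j=\partial_jh+h\rho_j$ satisfies
\[
L_j\zeta_j=(p-1)Vh\rho_j-y_j(V-1+\eps V)h=O(\sqrt\eps\,\delta),
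\]
so the bounds of Claim~\ref{cl:size} hold.

Testing the equation of $\psi$ with $U$ and with $y_j\partial_jU$ gives
\[
\int\psi H_0U=0,\qquad\int\partial_jU\,\partial_j\psi=b_j^2\int y_j^2U\psi .
\]
These identities yield \eqref{eq:dpoh}, with the error term $2\av{\zeta_j\rho_j}$. Identity \eqref{eq:mean} follows from \eqref{eq:ibp} with $F=E$. Hence Claim~\ref{cl:mean} holds. Differentiating $Lh=Vh$ gives \eqref{eq:dh}, with $\eps Vh$ in place of $\tilde V-V$. As before, Proposition~\ref{prop:linear} shows that $\cD[h]=o(\delta^2)$. This contradicts $\cD[h]=\av{Vh^2}=(1+o(1))\delta^2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Uniqueness follows from Theorem~\ref{thm:sym} and Proposition~\ref{prop:unique}.

For the last assertion, fix $N$, $p$ and $B$, and let $u_n$ be nontrivial solutions that are not groundstates, with $\mathcal I_A(u_n)\to\mathcal E(B)$. By \cite[Lemma 3.1]{BNVS}, a sequence of nontrivial solutions whose energies tend to $\mathcal E(B)$ converges in $H^1_A$ to a groundstate $U$, up to a subsequence and magnetic translations. By minimizing the $L^2$ distance over phases and magnetic translations, we may also assume that $w_n=u_n-U\ne0$ is orthogonal in $L^2$ to $iU$ and to all the functions $(DU-iAU)[a]$.

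Along a subsequence, $w_n/\|w_n\|_{H^1_A}$ converges weakly to a solution $w$ of the linearized equation with the same orthogonality. By Theorem~\ref{thm:nondeg}, $w=0$. On the other hand,
\[
\|w_n\|_{H^1_A}^2\le(p-1)\int\bigl(|u_n|^{p-2}+|U|^{p-2}\bigr)|w_n|^2,
\]
and the weight converges strongly in $L^{p/(p-2)}$. Since $w=0$, local compactness shows that the right-hand side is $o(\|w_n\|_{H^1_A}^2)$, a contradiction.
\end{proof}

\end{document}
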